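# A short proof that the generalised Mumford relations are complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earl and Kirwan proved that the generalised Mumford relations are a complete set of relations for the cohomology of the moduli space of stable bundles of coprime rank and degree on a curve. We give a short proof. We filter bundles by the smallest rank of a destabilising subsheaf. A destabilising subsheaf of smallest rank is automatically stable, and this removes the difficulty that led the original proof through parabolic bundles. The proof also shows that one auxiliary degree in each rank suffices, and that coprimality is unnecessary.

## 1. Introduction

Let $C$ be a smooth projective complex curve of genus $g\ge2$. All homology and cohomology is rational. The *type* of a sheaf on $C$ is the pair (rank, degree). We write $\chi=\dim\mathrm{Hom}-\dim\mathrm{Ext}^1$, and $\pi$ denotes any projection $Y\times C\to Y$.

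Let $\mathrm{Bun}_{n,d}$ be the stack of vector bundles of type $(n,d)$, and let $\mathrm{Bun}^{ss}_{n,d}$ be its semistable locus. In the notation of [AB, EK], their cohomology rings are $H^*_{\mathcal G}(\mathcal C)$ and $H^*_{\mathcal G}(\mathcal C^{ss})$. Fix $(n,d)$, and put

$$\mu=d/n,\qquad H=H^*(\mathrm{Bun}_{n,d}),\qquad I=\ker\big(H\to H^*(\mathrm{Bun}^{ss}_{n,d})\big).$$

Suppose that $0<k<n$ and $e/k>\mu$. Let $\mathcal F$ and $\mathcal E$ be the universal bundles of types $(k,e)$ and $(n,d)$, and set

$$c_r(k,e)=c_r\big(-\pi_!(\mathcal F^\vee\otimes\mathcal E)\big)\in H^*(\mathrm{Bun}_{k,e})\otimes H,$$

$$\delta(k,e)=nk(g-1)+ne-kd.$$

There are no nonzero maps from a semistable bundle of type $(k,e)$ to one of type $(n,d)$. So over the product of the semistable loci, $-\pi_!(\mathcal F^\vee\otimes\mathcal E)$ is a vector bundle of rank $\delta(k,e)$. Hence $I$ contains the slant products

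$$c_r(k,e)/\gamma,\qquad r>\delta(k,e),\quad \gamma\in H_*(\mathrm{Bun}^{ss}_{k,e}).$$

These are the *generalised Mumford relations*. Let $d_k=\lfloor k\mu\rfloor+1$ be the smallest destabilising degree in rank $k$.

**Theorem.** *For all $n\ge 2$ and all $d$, the ideal $I$ is generated by the classes $c_r(k,d_k)/\gamma$ with*

$$0<k<n,\qquad \delta(k,d_k)<r<\delta(k,d_k)+2nk,\qquad \gamma\in H_*(\mathrm{Bun}^{ss}_{k,d_k}).$$

### Previous results

Atiyah and Bott [AB] found generators of $H$ and showed that $H/I=H^*(\mathrm{Bun}^{ss}_{n,d})$. Mumford's conjecture on the relations in rank two was proved by Kirwan [K2] and by Zagier [Z]. Earl [E] treated rank three.

The general result is due to Earl and Kirwan [EK, Theorem 2.1]:

> If $n$ and $d$ are coprime, then $I$ is generated by the classes $c_r(k,e)/\gamma$ with $0<k<n$, $\ \mu<e/k<\mu+1$ and $\delta(k,e)<r<\delta(k,e)+2nk$.

Our theorem contains theirs. Indeed, if $n$ and $d$ are coprime then $k\mu$ is not an integer, so $\mu<d_k/k<\mu+1$.

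I know of no other proof in general rank, and recent work such as [LMP, SZ] cites [EK] for the result. That proof occupies §§3–9 of [EK]. It derives a completeness criterion from an equivariantly perfect stratification by the type $(k,e)$ of the maximal destabilising subbundle. It then checks the criterion with the excess Porteous formula.

This check only works when $k$ and $e$ are coprime; see also [K3, §1]. To reach the other strata, Earl and Kirwan repeat the theory for parabolic bundles and pass to full flags with generic weights. They then descend to ordinary bundles using Weyl anti-invariants.

### What is new

We use the destabilising subsheaves of *smallest rank*. They need not be unique or saturated, but they are always stable (Lemma 1). They define a filtration with $n-1$ steps, and every step is treated in the same way.

The proof needs no equivariant perfection, completeness criterion, excess intersection formula, parabolic bundles or reduction to a maximal torus. It uses no result of [EK]. It does use resolution of singularities and one standard fact of Hodge theory, (D) below, which makes the non-uniqueness of the subsheaf harmless.

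The statement is also stronger than [EK, Theorem 2.1]. It uses $n-1$ types $(k,e)$ in place of $n(n-1)/2$, and it holds for every $d$. The parabolic analogue and the residue formulas, which are further results of [EK], are not discussed here.

Several ingredients are borrowed.

- Describing relations as push-forwards from spaces of subobjects is familiar from Hall algebras; see [FR, Theorem 8.1] and [JL].
- Section 3 uses the diagonal argument of Ellingsrud–Strømme [ES] and Beauville [B].
- Lemma 4 is a variant of a classical argument on extensions of stable bundles; compare [R].
- The idea of bounding $r$ by a differential equation comes from [EK, §9].

### Standard facts used

Besides Grothendieck–Riemann–Roch (GRR) and resolution of singularities, we use the following.

**(A)** The ring $H$ is generated by the Künneth components of the Chern classes of $\mathcal E$. For each $i$, the bundles outside some closed substack of $\mathrm{Bun}_{n,d}$ of codimension $>i$ form a bounded family [AB, §§2, 7].

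**(B)** The moduli space $M(k,e)$ of semistable bundles is an irreducible projective variety of dimension $k^2(g-1)+1$. The stable bundles form a dense open subset. If $k$ and $e$ are coprime, there is a universal bundle [LP].

**(C)** Consider the relative Quot scheme of a flat family of sheaves, and a point of it with kernel $S$ and quotient $Q$. If $\mathrm{Ext}^1(S,Q)=0$, the Quot scheme is smooth over the base at that point, of relative dimension $\dim\mathrm{Hom}(S,Q)$ [HL, §2.2].

**(D)** Let $f:Y'\to Y$ be a morphism of smooth projective varieties, with $Y'$ possibly disconnected. Then the kernel of $H^*(Y)\to H^*(Y\setminus f(Y'))$ is the image of the Gysin map $f_*$ [D, 8.2.7–8.2.8].

## 2. The filtration by rank

Let $J\subset I$ be the ideal generated by the classes $c_r(k,d_k)/\gamma$ for $0<k<n$ and *all* $r>\delta(k,d_k)$. We prove that $I=J$ in §§2–4, and we bound $r$ in §5.

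Fix a cohomological degree $i$. We first replace the stack by the usual finite-dimensional model (compare [K1]). Choose a line bundle $L$ on $C$ with $\deg L\ll0$, and let $V=L^{\oplus v}$ with $v>n+i$. Let $X$ be the open subset of the Quot scheme of $V$ consisting of the locally free quotients $E$ of type $(n,d)$ such that $E\otimes L^{-1}$ is globally generated and has no $H^1$. By (C), $X$ is smooth.

The variety $X$ is open in a vector bundle, with fibres $\mathrm{Hom}(V,E)$, over an open substack of $\mathrm{Bun}_{n,d}$. The complement of this substack has codimension $>i$, by (A). In each fibre the non-surjective maps have codimension at least $v-n>i$. Therefore

$$H^i(\mathrm{Bun}_{n,d})\cong H^i(X). \tag{1}$$

Let $U_k\subset X$ be the set where $E$ has no nonzero subsheaf of rank $<k$ and slope $>\mu$. Then

$$X=U_1\supset U_2\supset\dots\supset U_n,$$

and $U_n$ is the semistable locus.

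Let $q:W_k\to U_k$ be the relative Quot scheme of subsheaves $F\subset E$ of type $(k,d_k)$. Every bundle of rank $k$ and slope $>\mu$ contains a subsheaf of this type, so

$$U_{k+1}=U_k\setminus q(W_k).$$

Since $q$ is proper, each $U_k$ is open, by induction.

**Lemma 1.** *Let $E$ belong to $U_k$.*

1. *Every subsheaf $F\subset E$ of type $(k,d_k)$ is stable.*
2. *If $F$ is semistable of type $(k,d_k)$, every nonzero map $F\to E$ is injective.*

*Proof.* In the first case, a nonzero subsheaf of $F$ of rank $<k$ has slope at most $\mu<d_k/k$. In the second, the image has slope at least $d_k/k>\mu$, so it has rank $k$. ∎

Call a class on $W_k$ *tautological* if it is a polynomial in the Künneth components of the Chern characters of the universal sheaves $F$ and $E$.

**Proposition 2.** *If $x\in H$ vanishes on $U_{k+1}$, then $x|_{U_k}=q_*\tau$ for a tautological class $\tau$ on $W_k$.*

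**Proposition 3.** *If $\tau$ is a tautological class on $W_k$, then $q_*\tau$ is the restriction of an element of $J$.*

These propositions give $I=J$. Indeed, let $x\in I$ have degree $i$, so that $x$ vanishes on $U_n$. If a class of degree $i$ vanishes on $U_{k+1}$, the propositions let us subtract an element of $J$ of degree $i$ so that it vanishes on $U_k$. After $n-1$ steps it vanishes on $X$, and so it is zero by (1). Thus $x\in J$.

In §§3–4 we fix $k$ and write $U=U_k$, $W=W_k$, $e=d_k$ and $\delta=\delta(k,e)$. Both propositions are trivial if $W$ is empty, so we assume that it is not.

## 3. Proof of Proposition 2

**Smoothness of $W$.** A point of $W$ is a chain $S\subset S'\subset V$, with

$$E=V/S,\qquad F=S'/S,\qquad Q=V/S'.$$

So $W$ is open in the projective scheme $\Phi$ of all chains of these types. This $\Phi$ is a relative Quot scheme over the Quot scheme $\Psi$ of subsheaves $S'\subset V$.

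We have $\mathrm{Ext}^1(V,Q)=0$, because $Q$ is a quotient of $E$. We also have $\mathrm{Ext}^1(V,F)=0$, because $F\otimes L^{-1}$ is stable of slope $>2g-2$. Since $\mathrm{Ext}^2$ vanishes on a curve,

$$\mathrm{Ext}^1(V',Q)=\mathrm{Ext}^1(V',F)=0\quad\text{for every subsheaf }V'\subset V. \tag{2}$$

Put $a=\chi(S',Q)$ and $b=\chi(S,F)$. By (C), the map $W\to\Psi$ is smooth of relative dimension $b$, and $\Psi$ is smooth of dimension $a$ along its image. So $W$ is smooth of pure dimension

$$\dim W=a+b=\chi(S,E)+\chi(F,Q)=\dim U+\chi(F,Q). \tag{3}$$

**The class $x$ is a push-forward.** Choose a smooth projective compactification $\overline U$ of $U$. Choose a smooth projective compactification $\overline W$ of $W$ on which $q$ and the inclusion $W\subset\Phi$ extend to morphisms $\bar q:\overline W\to\overline U$ and $\overline W\to\Phi$. Since $W$ is dense in $\overline W$ and $q$ is proper, $\bar q^{-1}(U)=W$. Likewise, the preimage of $W\subset\Phi$ is $W$.

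The universal bundle on $U\times C$ extends to a coherent sheaf on $\overline U\times C$. So by (A), $x|_U$ extends to a class on $\overline U$. Apply (D) to this class, taking $Y'$ to be the disjoint union of $\overline W$ and a resolution of $\overline U\setminus U$. The complement of the image of $Y'$ is $U_{k+1}$, where $x$ vanishes. Restricting to $U$ kills the boundary term, and we get

$$x|_U=q_*(w|_W)\qquad\text{for some }w\in H^*(\overline W).$$

**Every class $w|_W$ is tautological.** Use subscripts $1$ and $2$ for the universal sheaves from the two factors of $\overline W\times W$. By (2),

$$\mathcal A=\pi_*\mathcal Hom(S'_1,Q_2)\qquad\text{and}\qquad\mathcal B=\pi_*\mathcal Hom(S_1,F_2)$$

are vector bundles of ranks $a$ and $b$, and their formation commutes with base change.

The composite $S'_1\to V\to Q_2$ is a section of $\mathcal A$. Its zero scheme $Z$ is defined by $S'_1\subset S'_2$. The two sheaves have the same type, so this means $S'_1=S'_2$. Thus $Z=\overline W\times_\Psi W$, which is smooth of codimension $a$.

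On $Z$, the composite $S_1\to S'_2\to F_2$ is a section of $\mathcal B$. Its zero scheme is defined by $S_1=S_2$. This is the graph $\Gamma$ of the inclusion $W\to\overline W$, which is smooth of codimension $b$ in $Z$. Hence

$$[\Gamma]=c_a(\mathcal A)\,c_b(\mathcal B).$$

By GRR, the right side is a sum of classes $y\otimes\tau$ with $y\in H^*(\overline W)$ and $\tau$ tautological. Therefore

$$w|_W=\mathrm{pr}_{2*}\big(\mathrm{pr}_1^*w\cdot[\Gamma]\big)$$

is tautological. This proves Proposition 2. ∎

In degree zero, the last step shows that every locally constant function on $W$ is constant. So $W$ is **irreducible**.

## 4. Proof of Proposition 3

The homology classes $\gamma$ will come from one compact family of semistable bundles. Write $M=M(k,e)$.

**Lemma 4.** *There are an integer $s\ge0$, an irreducible projective variety $T$ of dimension $\dim M+s$, and a family $\mathcal F$ of semistable bundles of type $(k,e)$ on $T\times C$, such that the fibre of $T\to M$ over every stable bundle is nonempty of dimension $s$.*

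*Proof.* Define the additive, integer-valued function

$$\theta(G)=\frac{k\deg G-e\operatorname{rk}G}{\gcd(k,e)}.$$

A bundle $G$ with $\theta(G)=1$ has coprime rank and degree. It is stable exactly when $\theta(G')<\operatorname{rk}G'/\operatorname{rk}G$ for all subsheaves $0\neq G'\subsetneq G$. By integrality, this says that $\theta\le0$ on all proper subsheaves.

Fix a stable bundle $G_0$ with $\theta(G_0)=1$, of type $(k_0,e_0)$ say. Let $T'$ be the scheme of pairs $(G,[\phi])$, where $G\in M(k+k_0,e+e_0)$ and $\phi:G\to G_0$ is a nonzero map, taken up to scalar. It is projective, since it is closed in a projective bundle over a fine projective moduli space.

For such a pair, $\theta(\ker\phi)\le0$. Hence $\theta(\operatorname{im}\phi)\ge1$, and so $\phi$ is onto. Its kernel has type $(k,e)$ and is semistable, since $\theta\le0$ on all its subsheaves. The kernel of the universal map is therefore a family $\mathcal F$ of semistable bundles on $T'\times C$.

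Conversely, let $F$ be stable of type $(k,e)$, and let $0\to F\to G\to G_0\to0$ be a non-split extension. Suppose that $G'\subset G$ has $\theta(G')\ge1$. Since $\theta(G'\cap F)\le0$, the image of $G'$ in $G_0$ has $\theta\ge1$, so it is all of $G_0$. Then $\theta(G'\cap F)=0$, so $G'\cap F$ is $0$ or $F$. The first case would split the extension, so $G'=G$. Thus $G$ is stable.

It follows that the universal extension maps $\mathbb P\,\mathrm{Ext}^1(G_0,F)$ bijectively onto the fibre of $T'\to M$ over $F$. We have $\mathrm{Hom}(G_0,F)=0$ by slopes, so this fibre has dimension $s=-\chi(G_0,F)-1\ge0$, independent of $F$.

Let $T$ be an irreducible component of $T'$ that dominates $M$ and has dimension $\dim M+s$. It maps onto $M$ with all fibres of dimension at least $s$. Over stable bundles the fibres therefore have dimension exactly $s$. ∎

**The space of maps.** On $T\times U$, represent $R\pi_*(\mathcal F^\vee\otimes\mathcal E)$ by a two-term complex of vector bundles $K^0\to K^1$, compatibly with base change. Then $\operatorname{rk}K^1-\operatorname{rk}K^0=\delta$.

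Let $p:\mathbb P(K^0)\to T\times U$ be the bundle of lines, and put $h=c_1(\mathcal O(1))$. The composite $\mathcal O(-1)\to K^0\to K^1$ is a section of $K^1(1)$. Its zero scheme $P$ parametrises triples $(t,u,[\phi])$, where $\phi:\mathcal F_t\to\mathcal E_u$ is nonzero.

By Lemma 1(2), every such $\phi$ is injective. So the universal map $\mathcal F\otimes\mathcal O(-1)\to\mathcal E$ has $P$-flat cokernel, and it defines a proper morphism over $U$,

$$\rho:P\to W,\qquad \rho^*F=\mathcal F\otimes\mathcal O(-1). \tag{4}$$

By Lemma 1(1), the subsheaf $F$ at any point of $W$ is stable, so its only automorphisms are scalars. The fibre of $\rho$ at that point therefore maps bijectively onto the fibre of $T\to M$ over $F$. Hence $\rho$ is onto, with all fibres of dimension $s$.

Using (3) and $\dim M=1-\chi(F,F)$, we find

$$\begin{aligned}\dim P&=s+\dim U+\chi(F,E)-\chi(F,F)\\&=\dim T+\dim U-\delta-1\\&=\dim\mathbb P(K^0)-\operatorname{rk}K^1.\end{aligned}$$

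So $P$ has the expected dimension. The top Chern class of $K^1(1)$ is therefore represented by a cycle $[P]$ with support $P$ and positive multiplicities [F, Proposition 14.1].

**Two push-forwards.** We work in Borel–Moore homology. Put $m_0=\operatorname{rk}K^0$ and $m_1=\operatorname{rk}K^1$. The standard identities

$$c_{m_1}(K^1(1))=\sum_l c_{m_1-l}(K^1)\,h^l,\qquad p_*h^{m_0-1+l}=c_l(-K^0)$$

give, for every $j\ge0$,

$$p_*\big(h^j\cap[P]\big)=c_{\delta+1+j}(K^1-K^0)\cap[T\times U]. \tag{5}$$

Next let $\xi$ be an ample class on $T$. It is ample on the fibres of $\rho$, and $W$ is irreducible. Hence

$$\rho_*\big(\xi^s\cap[P]\big)=m[W]\qquad\text{for some }m>0. \tag{6}$$

Now let $\tau$ be tautological. By (4), we can write

$$\rho^*\tau\cdot\xi^s=\sum_\alpha x_\alpha\,\eta_\alpha\,h^{j_\alpha},\qquad x_\alpha\in H,\quad\eta_\alpha\in H^*(T),\quad j_\alpha\ge0.$$

Cap both sides with $[P]$ and push forward to $U$. On the left, go through $W$ and use (6). On the right, go through $T\times U$ and use (5). The result is

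$$m\,q_*\tau=\sum_\alpha\pm\,x_\alpha\cdot\big(c_{\delta+1+j_\alpha}(k,e)/\gamma_\alpha\big)\Big|_U,$$

where $\gamma_\alpha$ is the image of $\eta_\alpha\cap[T]$ under $H_*(T)\to H_*(\mathrm{Bun}^{ss}_{k,e})$. The sum lies in $J$. This proves Proposition 3, and hence $I=J$. ∎

## 5. The range of $r$

Write $c_r=c_r(k,e)$, $\ \nu=nk$ and $\Lambda=H^*(\mathrm{Bun}_{k,e})\otimes H$.

**Lemma 5.** *Every $c_r$ with $r>\delta$ lies in the ideal of $\Lambda$ generated by $c_{\delta+1},\dots,c_{\delta+2\nu-1}$.*

*Proof.* Let $\mathcal H=\mathcal F^\vee\otimes\mathcal E$, a bundle of rank $\nu$, and let $\mathcal H_o$ be its restriction to a point $o\in C$. Put

$$f(z)=\sum_{r\ge0}c_rz^{\delta-r},\qquad \sum_jc_j(\mathcal H)z^{\nu-j}=A(z)+B(z),$$

where $A$ has coefficients in $\Lambda\otimes H^0(C)$ and $B$ has coefficients in $\Lambda\otimes H^{>0}(C)$. Then $A$ is monic of degree $\nu$, and $B^3=0$.

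In terms of the power sums $p_j=j!\,\mathrm{ch}_j$, GRR reads

$$p_j(-\pi_!\mathcal H)=(g-1)\,p_j(\mathcal H_o)-\frac{\pi_*p_{j+1}(\mathcal H)}{j+1}.$$

Multiply by $(-1)^jz^{-j-1}$ and sum over $j\ge0$. Newton's identities give an equality of power series in $z^{-1}$:

$$\frac{f'}{f}=(g-1)\frac{A'}{A}-\pi_*\log\frac{A+B}{z^\nu}=(g-1)\frac{A'}{A}-\frac{\pi_*B}{A}+\frac{\pi_*(B^2)}{2A^2}.$$

Hence $A^2f'=Df$ for a polynomial $D$. Since $f'/f=\delta z^{-1}+O(z^{-2})$, we can write

$$A^2=\sum_{j=0}^{2\nu}u_jz^{2\nu-j},\qquad D=\sum_{j=0}^{2\nu}v_jz^{2\nu-1-j},$$

with $u_0=1$, $v_0=\delta$ and $v_{2\nu}=0$. Comparing the coefficients of $z^{2\nu+\delta-1-r}$ in $A^2f'=Df$ gives

$$r\,c_r=\sum_{j=1}^{2\nu}\big((\delta-r+j)u_j-v_j\big)\,c_{r-j}.$$

Let $r\ge\delta+2\nu$. Every index $r-j$ on the right exceeds $\delta$, except when $r=\delta+2\nu$ and $j=2\nu$. In that case the coefficient is zero. The lemma follows by induction on $r$. ∎

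For $y\otimes x\in\Lambda$ we have

$$\big((y\otimes x)\,c_r\big)/\gamma=\pm\,x\cdot\big(c_r/(y\cap\gamma)\big),$$

and $y\cap\gamma$ again lies in $H_*(\mathrm{Bun}^{ss}_{k,e})$. So by Lemma 5, the generators of $J$ with $\delta<r<\delta+2nk$ already generate $J=I$. **This proves the theorem.** ∎

*Remark.* The result does not depend on how the universal bundles are normalised. Twisting $\mathcal H$ by a line bundle from the base, with first Chern class $\lambda$, replaces $f(z)$ by $f(z+\lambda)$. This is a unitriangular change of the sequence $c_{\delta+1},c_{\delta+2},\dots$, so it preserves the ideal in Lemma 5.
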